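% Claude. Autonomous unpublished manuscript
\magnification1170
\input amssym.def
\input amssym.tex
\def\C{{\Bbb C}}
\def\R{{\Bbb R}}
\def\Z{{\Bbb Z}}
\def\re{{\rm Re}\,}
\def\qed{\hfill$\square$\par\medbreak}

\centerline{\bf A short proof that Julia sets of complex H\'enon maps are not semianalytic}

\bigskip\noindent{\bf \S0. Introduction. } The Julia set of a holomorphic self-map is the set of points near which the iterates fail to be equicontinuous. It is rarely a tame set. For a rational function of one variable, Fatou [F] proved that a Julia set which is a smooth curve must be a circle or an arc of a circle. Both cases occur, for $z^d$ and for the Chebyshev polynomials, and these maps come from the multiplication formulas for $e^\zeta$ and $e^\zeta+e^{-\zeta}$.

An invertible polynomial map $f$ of $\C^2$ has two Julia sets, $J^+=\partial K^+$ and $J^-=\partial K^-$, where $K^+$ and $K^-$ consist of the points whose forward, respectively backward, orbits are bounded. When $f$ has positive entropy, nothing like the circle or the interval appears. The aim of this note is to give an elementary proof of the following theorem, whose first assertion is due to Bedford and Kim [BK2].

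\proclaim Theorem. The Julia sets $J^+$ and $J^-$ of a polynomial diffeomorphism of $\C^2$ with positive entropy are never semianalytic. In fact, neither set is semianalytic in a neighborhood of any of its points.

The case of a generic H\'enon map goes back to Forn\ae ss and Sibony [FS], and $C^1$ Julia sets were excluded in [BK1]. The proof in [BK2] uses Segre varieties of singular Levi flat hypersurfaces, and intersections of stable and unstable manifolds, to find the multipliers at the fixed points. It ends by quoting a Gr\"obner basis computation from [BK1]. Later, Cantat and Dujardin [CD] showed that a complex slice of $J^+$ cannot be a $C^1$, or even a rectifiable, curve. Their result also yields the Theorem, including its local form. It rests on the same computation from [BK1], together with hedgehogs, quasi-expansion and criteria for hyperbolicity.

The proof below uses no periodic points and no invariant manifolds, and it treats all values of the Jacobian at once. We rescale the iterates of $f$ at a regular point of a slice of $J^+$. By Liouville's Theorem, the coordinates of the limit have the form $Ae^{a\zeta}+Be^{-b\zeta}+c$, much as in the one-dimensional examples. Since $f$ is invertible, the group $\Z a+\Z b$ must then be divisible by an integer greater than 1, which is absurd.

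Several ingredients are borrowed. Magnifying a smooth piece of a Julia set is Fatou's idea, and it is applied to slices of $J^+$ in [BK2] and [CD]. We do it without a fixed point, in the manner of Zalcman [Z], and we obtain normality from the Green function, as in [BS8]. The piecewise linear Green function of \S1 appears, on unstable manifolds, in [BK1], [BK2] and [CD]. Lemma 1.2 is a form of the usual estimate for the B\"ottcher coordinate (see [HO]). What seems to be new is the argument of \S2.

\bigskip\noindent{\bf \S1. The Green function. } We take three standard facts for granted.

\smallskip
\item{(i)} (Friedland and Milnor [FM].) A polynomial diffeomorphism of $\C^2$ with positive entropy is conjugate, by a polynomial diffeomorphism, to a composition
$$f=f_{m-1}\circ\cdots\circ f_0,\qquad f_n(x,y)=(y,\ p_n(y)-\delta_nx),\eqno(1)$$
where $\delta_n\ne0$ and $p_n$ is a monic polynomial of degree $d_n\ge2$. Its inverse is also conjugate to a composition of this kind.

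\item{(ii)} (See [BS1], [FS], [HO].) Let $f$ be as in (1), and put $d=d_0\cdots d_{m-1}$. The Green function $G=\lim_{k\to\infty}d^{-k}\log^+\|f^k\|$ is continuous on $\C^2$, its zero set is $K^+$, and it is pluriharmonic outside $K^+$. The set $J^+=\partial K^+$ is nonempty.

\item{(iii)} (See [BM, \S2].) A set is {\it semianalytic} if it is locally a finite union of sets defined by finitely many real analytic equations and inequalities. The boundary of a semianalytic set is semianalytic, and a semianalytic set has a locally finite stratification by real analytic submanifolds. In particular, if $S$ is a closed semianalytic subset of a disk $\Delta\subset\C$, then $\partial S$ has no interior, so there is a closed, discrete set $Z\subset\Delta$ such that $\partial S\setminus Z$ is a (possibly empty) embedded real analytic curve.

\smallskip
From now on $f$ has the form (1). For real numbers $a,b\ge0$ we write
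$$g_{a,b}(t)=\cases{a\,\re t & if $\re t\ge0$,\cr -b\,\re t & if $\re t\le0$.\cr}$$
Semianalyticity is used only in the next Lemma.

\proclaim Lemma 1.1. Suppose that $J^+$ is semianalytic in a neighborhood of a point $q\in J^+$. Then there are a holomorphic map $h:\{|t|<\epsilon\}\to\C^2$ and numbers $a,b\ge0$, not both zero, such that
$$G(h(t))=g_{a,b}(t)+o(|t|)\qquad{\rm as\ }t\to0.\eqno(2)$$

\noindent{\it Proof. } Let $U$ be a ball about $q$ in which $J^+$ is semianalytic, and choose $q'\in U\setminus K^+$. The complex line through $q$ and $q'$ meets $U$ in a disk $\Delta$. The sets $S=J^+\cap\Delta$ and $E=K^+\cap\Delta$ are closed in $\Delta$, the set $S$ is semianalytic, and $S\subset E$. We take their boundaries relative to $\Delta$. A point of $\partial E$ lies in $J^+$, and it is a limit of points of $\Delta\setminus E\subset\Delta\setminus S$. Hence
$$\partial E\subset\partial S\subset E.$$

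Let $Z$ be as in (iii). We claim that $\partial E\not\subset Z$. Otherwise the connected set $\Delta\setminus Z$ misses $\partial E$. It meets the nonempty open set $\Delta\setminus E$, so it is contained in $\Delta\setminus E$. Then $G$ is harmonic on $\Delta\setminus Z$ and, being continuous, on all of $\Delta$. Since $G\ge0$ and $G(q)=0<G(q')$, this violates the minimum principle.

Choose $r\in\partial E\setminus Z$. Near $r$ the set $\partial S$ is a real analytic arc. By complexifying a parametrization of this arc, we obtain a conformal map $h:\{|t|<\epsilon\}\to\Delta$ such that $h(0)=r$ and $h^{-1}(\partial S)$ is the diameter $\{\re t=0\}$. The function $u=G\circ h$ vanishes on this diameter, because $\partial S\subset E$. The image of each of the two open half disks misses $\partial E$, so on each of them $u$ is either identically zero, or positive and harmonic. It is positive on at least one of them, because $r\in\partial E$.

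By Schwarz reflection, the restriction of $u$ to the right half disk extends to a harmonic function on the whole disk which vanishes on the diameter. So $u(t)=a\,\re t+O(|t|^2)$ for $\re t\ge0$. Here $a=0$ if $u$ vanishes on the right half disk, and otherwise $a>0$ by the Hopf Lemma. The left half disk gives $b$ in the same way. \qed

Next we compare $G$ with the coordinates of an orbit. Extend $p_n$, $\delta_n$ and $d_n$ to all $n\ge0$ with period $m$, and define polynomials $y_n$ on $\C^2$ by
$$y_{-1}=x,\qquad y_0=y,\qquad y_{n+1}=p_n(y_n)-\delta_ny_{n-1}.\eqno(3)$$
Thus $f^k=(y_{km-1},y_{km})$. Put $D_0=1$ and $D_{n+1}=d_nD_n$, so that $D_{km+j}=d^kD_j$.

\proclaim Lemma 1.2. For each bounded set $\Omega\subset\C^2$ there is a constant $C$ such that
$$\bigl|\,|y_n|-e^{D_nG}\,\bigr|\le C\qquad{\rm on\ }\Omega,{\rm\ for\ all\ }n\ge0.$$

\noindent{\it Proof. } Since $p_n$ is monic and $d_n\ge2$, there is $M\ge1$ such that for all $n$
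$$|p_n(y)-\delta_nx-y^{d_n}|\le M|y|^{d_n-1}\qquad{\rm whenever\ }|y|\ge\max(|x|,1).$$
Take $R\ge2M$ with $\Omega\subset\{|x|,|y|\le R\}$, and fix a point of $\Omega$. If $|y_n|\le R$ for all $n$ at this point, then $G=0$, and the estimate holds with $C=R$. Otherwise, let $N\ge1$ be the first index with $|y_N|>R$. By (3) we have $|y_N|\le R'$, where $R'$ depends only on $f$ and $R$. For all $n\ge N$,
$$|y_n|\ge\max(|y_{n-1}|,R)\qquad{\rm and}\qquad\left|{y_{n+1}\over y_n^{d_n}}-1\right|\le{M\over|y_n|}\le{1\over2}.$$
This follows by induction: the first statement holds for $n=N$, it implies the second, and the second gives $|y_{n+1}|\ge|y_n|^2/2\ge|y_n|$. Taking logarithms, we find
$$\left|{\log|y_{n+1}|\over D_{n+1}}-{\log|y_n|\over D_n}\right|\le{2M\over D_{n+1}|y_n|},\qquad n\ge N.$$
So $D_n^{-1}\log|y_n|$ converges, and the subsequence $n=km$ shows that the limit is $G$. We sum these inequalities from $n$ onward, using $|y_{n+i}|\ge|y_n|$ and $D_{n+i}\ge2^iD_n$, and obtain
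$$\bigl|\,D_nG-\log|y_n|\,\bigr|\le{2M\over|y_n|}\le1,\qquad n\ge N.$$
Since $|e^\theta-1|\le2|\theta|$ for $|\theta|\le1$, it follows that $\bigl|e^{D_nG}-|y_n|\bigr|\le4M$ for $n\ge N$. For $n<N$ we have $|y_n|\le R$ and $e^{D_nG}\le e^{D_NG}\le R'+4M$. Thus $C=R+R'+4M$ works in all cases. \qed

\bigskip\noindent{\bf \S2. Exponential sums. } The error in Lemma 1.2 stays bounded however large $|y_n|$ becomes. This is enough to determine the rescaled limits of the $y_n$.

\proclaim Lemma 2.1. Let $a,b\ge0$, and let $Y$ be an entire function such that $|Y|-e^{g_{a,b}}$ is bounded on $\C$. Then $Y(\zeta)=Ae^{a\zeta}+Be^{-b\zeta}+c$ for some constants $A,B,c$ with $A\ne0$ and $B\ne0$.

\noindent{\it Proof. } Write $s=\re\zeta$. We first find $A\ne0$ such that $Y-Ae^{a\zeta}$ is bounded on $\{s\ge0\}$. If $a=0$, then $Y$ is bounded there, and we take $A=1$.

Suppose that $a>0$. For $s\ge0$ we have $|Ye^{-a\zeta}|=1+O(e^{-as})$; this estimate and the following ones are uniform in ${\rm Im}\,\zeta$. On some half plane $\{s>s_0\}$, $s_0\ge0$, we may therefore write $Ye^{-a\zeta}=e^w$, where $w$ is holomorphic and $\re w=O(e^{-as})$. The gradient estimate for the harmonic function $\re w$ on disks of radius 1 gives $w'=O(e^{-as})$ for $s>s_0+1$. Integrating along a horizontal line, we see that $w$ has a limit $w_\infty$ as $s\to+\infty$, and that $w-w_\infty=O(e^{-as})$. The limit is the same on all horizontal lines, since $w'\to0$ uniformly as $s\to+\infty$. With $A=e^{w_\infty}$, the function
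$$Y-Ae^{a\zeta}=Ae^{a\zeta}\,(e^{w-w_\infty}-1)$$
is bounded for $s>s_0+1$. On the strip $0\le s\le s_0+1$, both $Y$ and $e^{a\zeta}$ are bounded.

The same argument, applied to $Y(-\zeta)$, gives $B\ne0$ such that $Y-Be^{-b\zeta}$ is bounded on $\{s\le0\}$. Now $e^{-b\zeta}$ is bounded on $\{s\ge0\}$, and $e^{a\zeta}$ is bounded on $\{s\le0\}$. So $Y-Ae^{a\zeta}-Be^{-b\zeta}$ is bounded on $\C$, and by Liouville's Theorem it is constant. \qed

\proclaim Proposition 2.2. Let $h:\{|t|<\epsilon\}\to\C^2$ be a holomorphic map which satisfies $(2)$ for some $a,b\ge0$. Then $a=b=0$.

\noindent{\it Proof. } After decreasing $\epsilon$, we may apply Lemma 1.2 to the image of $h$. For $j=0,1,2$ and $k\ge0$, set
$$Y_{j,k}(\zeta)=y_{km+j}\bigl(h(\zeta/d^k)\bigr),\qquad|\zeta|<\epsilon d^k.$$
Since $D_{km+j}=d^kD_j$, condition (2) shows that $D_{km+j}\,G(h(\zeta/d^k))\to D_j\,g_{a,b}(\zeta)$ as $k\to\infty$, uniformly on compact subsets of $\C$. By Lemma 1.2, the functions $Y_{j,k}$ are then locally uniformly bounded. By Montel's Theorem they converge, along a common subsequence of $k$, to entire functions $Y_0,Y_1,Y_2$, and these satisfy
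$$\bigl|\,|Y_j|-e^{D_jg_{a,b}}\,\bigr|\le C\qquad{\rm on\ }\C.$$
Lemma 2.1, applied with the pair $(D_ja,D_jb)$, gives
$$Y_j(\zeta)=A_je^{D_ja\zeta}+B_je^{-D_jb\zeta}+c_j,\qquad A_j\ne0,\ B_j\ne0.\eqno(4)$$
Passing to the limit in (3) with $n=km+1$, we also have
$$\delta_1Y_0=p_1(Y_1)-Y_2.\eqno(5)$$

Consider the group $\Gamma=\Z a+\Z b\subset\R$, and let ${\cal A}$ be the complex linear span of the functions $e^{\gamma\zeta}$ with $\gamma\in d_0\Gamma$. This is an algebra which contains the constants. Since $D_1=d_0$ and $D_2=d_0d_1$, it contains $Y_1$ and $Y_2$ by (4). Since $\delta_1\ne0$, equation (5) shows that it also contains
$$Y_0=A_0e^{a\zeta}+B_0e^{-b\zeta}+c_0.$$
If $a>0$, then $a$ differs from the other two exponents $-b$ and $0$. Exponentials with distinct exponents are linearly independent, and $A_0\ne0$, so $a\in d_0\Gamma$. This holds trivially if $a=0$. In the same way $b\in d_0\Gamma$, and therefore $\Gamma=d_0\Gamma$. But $\Gamma$ is finitely generated and torsion free, so it is isomorphic to $\Z^\ell$ for some $\ell\le2$, and $d_0\Gamma$ has index $d_0^\ell$. As $d_0\ge2$, we must have $\ell=0$, which means that $a=b=0$. \qed

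\noindent{\it Remark. } Proposition 2.2 also gives a direct proof of [CD, Theorem C]. That theorem states that if $\psi:\C\to\C^2$ uniformizes the unstable manifold of a saddle point, then the boundary of $\psi^{-1}(K^+)$ is not a line through the origin. If it were, we could rotate it to the imaginary axis, and the last paragraph of the proof of Lemma 1.1 would give (2) for $h=\psi$, with $a$ and $b$ not both zero.

\medskip\noindent{\it Proof of the Theorem. } A polynomial conjugacy preserves both Julia sets and semianalyticity, and $J^-$ is the forward Julia set of $f^{-1}$. By (i), it is therefore enough to treat $J^+$ for a map of the form (1). If $J^+$ were semianalytic near one of its points, Lemma 1.1 would provide a map $h$ satisfying (2) with $(a,b)\ne(0,0)$, contrary to Proposition 2.2. Since $J^+$ is nonempty, it is not a semianalytic set. \qed

\bigskip\centerline{\bf References}
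\medskip
{\parindent=36pt

\item{[BK1]} E. Bedford and K. Kim, No smooth Julia sets for polynomial diffeomorphisms of $\C^2$ with positive entropy. J. Geom. Anal. 27 (2017); arXiv:1506.01456.

\item{[BK2]} E. Bedford and K. Kim, Julia sets for polynomial diffeomorphisms of $\C^2$ are not semianalytic. arXiv:1703.04168.

\item{[BS1]} E. Bedford and J. Smillie, Polynomial diffeomorphisms of $\C^2$: currents, equilibrium measure and hyperbolicity. Invent. Math. 103 (1991), 69--99.

\item{[BS8]} E. Bedford and J. Smillie, Polynomial diffeomorphisms of $\C^2$. VIII: Quasi-expansion. Amer. J. Math. 124 (2002), 221--271.

\item{[BM]} E. Bierstone and P. Milman, Semianalytic and subanalytic sets. Inst.\ Hautes \'Etudes Sci. Publ. Math. 67 (1988), 5--42.

\item{[CD]} S. Cantat and R. Dujardin, Some rigidity results for polynomial automorphisms of $\C^2$. arXiv:2411.10339.

\item{[F]} P. Fatou, Sur les \'equations fonctionnelles (troisi\`eme m\'emoire). Bull. Soc. Math. France 48 (1920), 208--314.

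\item{[FS]} J.E. Forn\ae ss and N. Sibony, Complex H\'enon mappings in $\C^2$ and Fatou-Bieberbach domains. Duke Math. J. 65 (1992), 345--380.

\item{[FM]} S. Friedland and J. Milnor, Dynamical properties of plane polynomial automorphisms. Ergodic Theory Dynam. Systems 9 (1989), 67--99.

\item{[HO]} J.H. Hubbard and R. Oberste-Vorth, H\'enon mappings in the complex domain. I. The global topology of dynamical space. Inst.\ Hautes \'Etudes Sci. Publ. Math. 79 (1994), 5--46.

\item{[Z]} L. Zalcman, A heuristic principle in complex function theory. Amer. Math. Monthly 82 (1975), 813--817.

}
\bye
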